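\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\sa}{sa}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ang}{\langle}{\rangle}

\begin{document}

\title{Property (T) and strong $1$-boundedness via the operator norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayes, Jekel, and Kunnawalkam Elayavalli showed that a finite Kazhdan set forces a tracial von Neumann algebra to be strongly $1$-bounded. We give a short proof of their theorem in its full generality. Two embeddings of such an algebra into a tracial von Neumann algebra turn out to be unitarily conjugate as soon as they are close in operator norm on the Kazhdan set. An operator norm net of one fixed radius therefore covers the microstate spaces, up to conjugation, at every scale, and a single volume comparison bounds the $1$-bounded entropy.
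\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Voiculescu's free entropy theory \cite{Voi96} studies a tracial von Neumann algebra $(M,\tau)$ through its \emph{microstates}, the tuples of matrices whose moments approximate those of a generating tuple. Jung \cite{Jun07} found a smallness condition on microstates, \emph{strong $1$-boundedness}, which does not depend on the generators and which forces their free entropy dimension to be at most $1$. Hayes \cite{Hay18} expressed this condition as the finiteness of a numerical invariant, the \emph{$1$-bounded entropy} $h(M)$, which counts microstates up to unitary conjugation.

A rigid algebra should have few microstates, and a series of papers confirmed this for Property (T). After work of Voiculescu \cite{Voi99} and Ge and Shen \cite{GS00} on special linear groups, Jung and Shlyakhtenko \cite{JS07} bounded the free entropy dimension by $1$ for all finite generating sets of Property (T) algebras. Results of Jung \cite{Jun16} and Shlyakhtenko \cite{Shl21} led to strong $1$-boundedness for sofic Property (T) groups; see \cite{HJKE24}. The general theorem is due to Hayes, Jekel, and Kunnawalkam Elayavalli \cite{HJKE25}.

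Their hypothesis is that $M$ has a \emph{Kazhdan tuple}. This is a tuple $x \in M_{\sa}^d$ for which there is a \emph{Kazhdan constant} $\gamma > 0$ such that every vector $\xi$ in every Hilbert $M$-$M$-bimodule satisfies
\begin{equation} \label{eq: Kazhdan}
\gamma \norm{\xi - P\xi} \leq \Bigl( \sum_{j=1}^d \norm{x_j \xi - \xi x_j}^2 \Bigr)^{1/2}.
\end{equation}
Here and below, $P$ is the orthogonal projection onto the central vectors. The purpose of this paper is to give a simpler proof of \cite[Theorem 1.1]{HJKE25}, which we state together with the bound that our argument produces.

\begin{thm} \label{thm: main}
Let $(M,\tau)$ be a tracial von Neumann algebra with a Kazhdan tuple $x \in M_{\sa}^d$ and Kazhdan constant $\gamma$. Then $M$ is strongly $1$-bounded, and
\[
h(M) \leq d \log \Bigl( 1 + \frac{2 \sqrt{d}\, \norm{x}_\infty}{\gamma} \Bigr).
\]
In particular, a tracial von Neumann algebra $(M,\tau)$ is strongly $1$-bounded in each of the following cases:
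\begin{enumerate}[(i)]
\item $M = W^*(\pi(G))$ for a projective unitary representation $\pi$ of a discrete Property (T) group $G$, for instance the unitary representation associated to a character;
\item $M$ has Property (T) and its center is finite-dimensional.
\end{enumerate}
\end{thm}

\subsection{Discussion of Theorem \ref{thm: main}}

The $1$-bounded entropy is defined using $\norm{\cdot}_2$, and the original proof compares microstates which are close in that norm. Such microstates are nearly conjugate only away from a small corner. To account for the corner, \cite[Section 3]{HJKE25} estimates its trace, covers its possible positions using Szarek's theorem on Grassmannians \cite{Sza98}, and covers the matrices supported on it. The resulting inequality between the entropies at two scales is then iterated along $\varepsilon, \varepsilon^2, \varepsilon^4, \dots$, and the errors are summed.

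We instead compare microstates which are close in \emph{operator norm}, and then there is no corner. Indeed, an operator norm bound survives restriction to a corner, however small its trace. The projection onto a nonzero exceptional corner would thus be, after normalization, an almost central unit vector. It is also orthogonal to all central vectors, and this contradicts \eqref{eq: Kazhdan}. The stronger norm costs nothing in the count, because the usual volume bound for a net in a ball is the same in every norm. All of the steps listed in the previous paragraph are therefore replaced by the choice of one net, whose radius does not depend on $\varepsilon$.

Several ingredients come from earlier work. Obtaining an intertwiner from a central vector by convexity and polar decomposition goes back to Christensen \cite{Chr79}, Connes \cite{Con80}, and Popa \cite{Pop86,Pop06}. Applying this to two sequences of microstates in an ultraproduct is the idea of \cite{JS07}, made quantitative in \cite[Lemma 3.1]{HJKE25}, and we use the same bimodule and the same central vector as that lemma. What we add is a second vector on which to test \eqref{eq: Kazhdan}, namely the kernel projection of the intertwiner, together with the choice of norm that makes this test effective. Operator norm coverings of microstate spaces were used in \cite{HJKE24}, as part of an iterative argument for algebras with vanishing first cohomology.

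The proof is a microstates analogue of two classical facts about a Kazhdan group. Its finite-dimensional unitary representations are locally rigid (see \cite{Rap99}), and a packing argument shows that it has at most $e^{Cn^2}$ irreducible ones in dimension $n$ (see \cite{Was91,HRV93} and the account in \cite{Pis15}). For recent applications of $1$-bounded entropy to representation growth, see MacMahon \cite{Mac26}. We do not address the question from \cite{HJKE25} of whether every Property (T) factor has $h(M) \leq 0$.

\subsection{Organization of the paper}

Section \ref{sec: background} collects the definitions and two known facts about Kazhdan tuples: they generate the algebra, and they exist in cases (i) and (ii). Section \ref{sec: proof} contains the proof of Theorem \ref{thm: main}.

\section{Background} \label{sec: background}

\subsection{Tracial von Neumann algebras and non-commutative laws}

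Throughout, $\tau$ is a faithful normal tracial state on $M$, and $\bM_n(\bC)$ carries its normalized trace $\tr_n$. For $x \in M^d$ we write
\[
\norm{x}_\infty = \max_j \norm{x_j}, \qquad \norm{x}_2 = \Bigl( \sum_{j=1}^d \tau(x_j^* x_j) \Bigr)^{1/2}.
\]
Homomorphisms, and multiplication by a single operator, are applied to tuples entrywise. The \emph{law} of $x \in M_{\sa}^d$ is the functional $\ell_x(f) = \tau(f(x))$ on non-commutative polynomials in $d$ variables. Let $\Sigma_{d,R}$ be the set of laws of all self-adjoint $d$-tuples $y$ in tracial von Neumann algebras with $\norm{y}_\infty \leq R$. We give it the topology of pointwise convergence, which is metrizable. If $\ell_x = \ell_y$, then by uniqueness of the GNS construction, $x \mapsto y$ extends to a normal trace-preserving isomorphism $W^*(x) \to W^*(y)$.

\subsection{Microstate spaces and $1$-bounded entropy}

Suppose that $x \in M_{\sa}^d$ generates $M$, and let $R > \norm{x}_\infty$. Each neighborhood $\cO$ of $\ell_x$ in $\Sigma_{d,R}$ determines microstate spaces
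\[
\Gamma_R^{(n)}(\cO) = \{ X \in \bM_n(\bC)_{\sa}^d : \norm{X}_\infty \leq R, \ \ell_X \in \cO \}.
\]
For $\Omega \subseteq \bM_n(\bC)^d$, let $K_\varepsilon^{\orb}(\Omega)$ be the least size of a set $\Xi \subseteq \bM_n(\bC)^d$ such that every $Y \in \Omega$ satisfies $\norm{Y - UZU^*}_2 < \varepsilon$ for some $Z \in \Xi$ and some unitary $U$. With the convention $\log 0 = -\infty$, the $1$-bounded entropy is
\begin{equation} \label{eq: entropy}
h(M) = \sup_{\varepsilon > 0} \ \inf_{\cO \ni \ell_x} \ \limsup_{n \to \infty} \frac{1}{n^2} \log K_\varepsilon^{\orb}\bigl(\Gamma_R^{(n)}(\cO)\bigr).
\end{equation}
This quantity depends on neither $x$ nor $R$, and a diffuse $M$ is strongly $1$-bounded in Jung's sense exactly when it is finite \cite[Appendix A, especially Proposition A.16]{Hay18}. As in \cite{HJKE25}, we take $h(M) < \infty$ as the meaning of strong $1$-boundedness. Remark \ref{rem: Jung} also derives Jung's form of the estimate directly.

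\subsection{Property (T)}

A \emph{Hilbert $M$-$M$-bimodule} is a Hilbert space $\cH$ with commuting normal unital left and right actions of $M$, and $\xi \in \cH$ is \emph{central} if $m\xi = \xi m$ for all $m \in M$. The algebra $(M,\tau)$ has \emph{Property (T)} \cite{CJ85,Pop06} if for each $\varepsilon > 0$ there are a finite set $F \subseteq M$ and $\delta > 0$ with the following property: any vector $\xi$ which induces $\tau$ under both actions and satisfies $\max_{y \in F} \norm{y\xi - \xi y} \leq \delta$ lies within $\varepsilon$ of a central vector.

The following standard results are needed only to deduce cases (i) and (ii) of Theorem \ref{thm: main} from its first assertion.
\begin{enumerate}[(a)]
\item If a discrete group $G$ has Property (T), there are a finite set $S \subseteq G$ and $\delta > 0$ such that, in any unitary representation $\sigma$, every unit vector $\xi$ orthogonal to the invariant vectors satisfies $\max_{g \in S} \norm{\sigma(g)\xi - \xi} \geq \delta$ \cite[Section 1.1]{BHV08}.
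\item If $N$ is a $\mathrm{II}_1$ factor with Property (T), there are a finite set $F \subseteq N$ and $\delta > 0$ such that, in any Hilbert $N$-$N$-bimodule, every unit vector $\xi$ with $\max_{y \in F} \norm{y\xi - \xi y} \leq \delta$ lies within $1/2$ of a central vector \cite[Proposition 1]{CJ85}; see also \cite[Section 4]{Pop06}.
\item Property (T) passes from a tracial von Neumann algebra to its direct summands \cite[Proposition 4.7]{Pop06}.
\end{enumerate}

The next two lemmas are also recorded in \cite[Section 2]{HJKE25}, and the second is due to Popa \cite{Pop86}. We include proofs to keep the paper independent of \cite{HJKE25}.

\begin{lemm} \label{lemm: examples}
In cases (i) and (ii) of Theorem \ref{thm: main}, $M$ has a Kazhdan tuple.
\end{lemm}

\begin{proof}
Suppose that a finite set $F \subseteq M$ and $\delta > 0$ satisfy $\max_{y \in F} \norm{y\xi - \xi y} \geq \delta$ for all unit vectors $\xi$ with $P\xi = 0$, in all bimodules. Neither side of \eqref{eq: Kazhdan} changes when $\xi$ is replaced by $\xi - P\xi$. Hence the real and imaginary parts of the elements of $F$ form a Kazhdan tuple with constant $\delta/\sqrt{2}$.

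(i) On any bimodule, $\sigma(g)\xi = \pi(g)\xi\pi(g)^*$ defines a unitary representation of $G$, since the scalar cocycle cancels. Its invariant vectors are the central vectors, because the actions are normal and the span of $\pi(G)$ is $\sigma$-weakly dense in $M$. By (a), we may take $F = \pi(S)$.

(ii) Let $z_1, \dots, z_k$ be the minimal central projections of $M$. Each factor $Mz_i$ has a Kazhdan tuple $x^{(i)}$, say with constant $\gamma_i$. For a $\mathrm{II}_1$ factor this follows from (b) and (c). For a matrix algebra it follows from (i), applied to the finite group of signed permutation matrices. Put $x = (z_1, \dots, z_k, x^{(1)}, \dots, x^{(k)})$ and $\gamma = \min(1, \gamma_1, \dots, \gamma_k)$. A bimodule $\cH$ is the orthogonal sum of the sub-bimodules $z_i \cH z_j$, so it suffices to check \eqref{eq: Kazhdan} on each of these. For $i = j$ it holds by the choice of $x^{(i)}$, and for $i \neq j$ it holds because $z_i \xi - \xi z_i = \xi$.
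\end{proof}

\begin{lemm} \label{lemm: generates}
If $x$ is a Kazhdan tuple for $(M,\tau)$, then $W^*(x) = M$.
\end{lemm}

\begin{proof}
Let $E$ be the trace-preserving conditional expectation onto $N = W^*(x)$. Consider the bimodule $L^2(M) \otimes_N L^2(M)$, whose inner product is $\ang{a \otimes b, a' \otimes b'} = \tau(b^* E(a^* a') b')$. The vector $\xi = 1 \otimes 1$ satisfies
\[
\norm{m\xi - \xi m}^2 = 2\norm{m}_2^2 - 2\norm{E(m)}_2^2 = 2 \norm{m - E(m)}_2^2 \qquad (m \in M).
\]
This vanishes for $m = x_1, \dots, x_d$, so $\xi$ is central by \eqref{eq: Kazhdan}. Thus $m = E(m)$ for all $m \in M$.
\end{proof}

\subsection{Ultraproducts of matrix algebras} \label{subsec: ultraproducts}

Let $\omega$ be a free ultrafilter on $\bN$, and let $(n_k)$ be any sequence of positive integers. The ultraproduct $\cM = \prod_{k \to \omega} \bM_{n_k}(\bC)$ consists of the operator norm bounded sequences $(A_k)$, modulo those with $\lim_{k \to \omega} \norm{A_k}_2 = 0$. It is a tracial von Neumann algebra, in which the class $[A_k]$ has trace $\lim_{k \to \omega} \tr_{n_k}(A_k)$ \cite[Appendix A]{BO08}. The quotient map is a $*$-homomorphism, so $\norm{[A_k]}_\infty \leq \sup_k \norm{A_k}_\infty$. Every unitary $u \in \cM$ is the class of a sequence of unitaries: write $u = e^{ib}$ with $b = [B_k]$ and $B_k$ self-adjoint, and take $e^{iB_k}$.

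\section{Proof of Theorem \ref{thm: main}} \label{sec: proof}

Fix a Kazhdan tuple $x \in M_{\sa}^d$ with Kazhdan constant $\gamma$. We begin with the rigidity statement on which the proof rests.

\begin{lemm} \label{lemm: rigidity}
Let $\cM$ be a tracial von Neumann algebra, and let $\pi_1, \pi_2 \colon M \to \cM$ be normal unital $*$-homomorphisms with
\[
\norm{\pi_1(x) - \pi_2(x)}_\infty < \gamma / \sqrt{d}.
\]
Then there is a unitary $u \in \cM$ such that $\pi_1(m) = u \pi_2(m) u^*$ for all $m \in M$.
\end{lemm}

\begin{proof}
Give $L^2(\cM)$ the bimodule structure $m \cdot \xi \cdot m' = \pi_1(m) \xi \pi_2(m')$, and put $a = P(1)$.

We first check that $a \in \cM$. The unitary group of $M$ acts on $L^2(\cM)$ by $\xi \mapsto \pi_1(w) \xi \pi_2(w)^*$, and the fixed vectors are the central ones. Let $C$ be the closed convex hull of the orbit of $1$. It lies in the unit ball of $\cM$, since that ball is closed in $L^2(\cM)$. The element of least $\norm{\cdot}_2$-norm in $C$ is unique, hence fixed. As $P$ takes the constant value $a$ on $C$, that element is $a$.

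Centrality of $a$ means that $\pi_1(m) a = a \pi_2(m)$ for all $m \in M$. Taking adjoints gives $a^* \pi_1(m) = \pi_2(m) a^*$ for all $m$, so $a^*a$ commutes with $\pi_2(M)$. Hence so do $|a|$ and the projection $p \in \cM$ onto $\ker a$.

We claim that $p = 0$. Right multiplication by $p$ is a self-adjoint operator on $L^2(\cM)$ which preserves the space of central vectors, so it commutes with $P$. Therefore
\[
P(p) = P(1)p = ap = 0.
\]
Applying \eqref{eq: Kazhdan} to the vector $p$, we obtain
\[
\gamma \norm{p}_2 \leq \norm{\pi_1(x) p - p \pi_2(x)}_2 = \norm{(\pi_1(x) - \pi_2(x)) p}_2 \leq \sqrt{d}\, \norm{\pi_1(x) - \pi_2(x)}_\infty \norm{p}_2.
\]
By the hypothesis, this forces $p = 0$.

The polar decomposition $a = u|a|$ thus has $u^*u = 1$, and $u$ is unitary because $\cM$ is finite. For $m \in M$,
\[
(\pi_1(m) u - u \pi_2(m)) |a| = \pi_1(m) a - a \pi_2(m) = 0.
\]
Since $|a|$ has dense range, $\pi_1(m) u = u \pi_2(m)$.
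\end{proof}

The usual compactness argument transfers this to microstates. In the next statement, the radius $r$ does not depend on $\varepsilon$.

\begin{lemm} \label{lemm: microstates}
Let $R > \norm{x}_\infty$ and $0 < r < \gamma/\sqrt{d}$. For every $\varepsilon > 0$ there is a neighborhood $\cO$ of $\ell_x$ with the following property. If $n \in \bN$ and $Y, Z \in \Gamma_R^{(n)}(\cO)$ satisfy $\norm{Y - Z}_\infty \leq r$, then $\norm{Y - UZU^*}_2 < \varepsilon$ for some unitary $U \in \bM_n(\bC)$.
\end{lemm}

\begin{proof}
Suppose this fails for some $\varepsilon$. Then there are tuples $Y_k, Z_k \in \bM_{n_k}(\bC)_{\sa}^d$ of operator norm at most $R$, with $\ell_{Y_k} \to \ell_x$ and $\ell_{Z_k} \to \ell_x$, such that $\norm{Y_k - Z_k}_\infty \leq r$ and
\[
\norm{Y_k - U Z_k U^*}_2 \geq \varepsilon \quad \text{for every unitary } U \in \bM_{n_k}(\bC).
\]
In $\cM = \prod_{k \to \omega} \bM_{n_k}(\bC)$, both $[Y_k]$ and $[Z_k]$ have law $\ell_x$. Since $x$ generates $M$ by Lemma \ref{lemm: generates}, there are normal unital embeddings $\pi_1, \pi_2 \colon M \to \cM$ with $\pi_1(x) = [Y_k]$ and $\pi_2(x) = [Z_k]$. They satisfy $\norm{\pi_1(x) - \pi_2(x)}_\infty \leq r$, so Lemma \ref{lemm: rigidity} gives a unitary $u$ with $\pi_1(x) = u \pi_2(x) u^*$. Writing $u = [U_k]$ with each $U_k$ unitary, we get $\lim_{k \to \omega} \norm{Y_k - U_k Z_k U_k^*}_2 = 0$, a contradiction.
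\end{proof}

It remains to count the points of a net.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Fix $R > \norm{x}_\infty$ and $0 < r < \gamma/\sqrt{d}$. Given $\varepsilon > 0$, take $\cO$ from Lemma \ref{lemm: microstates}. We work in the real normed space $(\bM_n(\bC)_{\sa}^d, \norm{\cdot}_\infty)$, which has dimension $dn^2$.

Let $\Xi \subseteq \Gamma_R^{(n)}(\cO)$ be a maximal subset whose points are at mutual distance greater than $r$. The balls of radius $r/2$ about these points are disjoint and lie in the ball of radius $R + r/2$ about $0$. Comparing volumes gives $|\Xi| \leq (1 + 2R/r)^{dn^2}$. By maximality, every $Y \in \Gamma_R^{(n)}(\cO)$ satisfies $\norm{Y - Z}_\infty \leq r$ for some $Z \in \Xi$. Lemma \ref{lemm: microstates} now yields
\begin{equation} \label{eq: covering}
K_\varepsilon^{\orb}\bigl(\Gamma_R^{(n)}(\cO)\bigr) \leq |\Xi| \leq (1 + 2R/r)^{dn^2} \qquad \text{for all } n.
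\end{equation}
The right-hand side does not involve $\varepsilon$. Since $x$ generates $M$, the definition \eqref{eq: entropy} gives
\[
h(M) \leq d \log (1 + 2R/r) < \infty.
\]
Letting $R \downarrow \norm{x}_\infty$ and $r \uparrow \gamma/\sqrt{d}$ gives the stated bound. Cases (i) and (ii) follow from Lemma \ref{lemm: examples}.
\end{proof}

\begin{rem} \label{rem: Jung}
Jung's formulation \cite{Jun07} does not pass to unitary orbits, and it too can be read off from \eqref{eq: covering}. Every unitary matrix has the form $e^{iA}$ with $A$ self-adjoint and $\norm{A}_\infty \leq 4$. For $Z \in \Xi$, the map $A \mapsto e^{iA} Z e^{-iA}$ is $2R\sqrt{d}$-Lipschitz from $\norm{\cdot}_\infty$ to $\norm{\cdot}_2$. By the same volume comparison, the orbit of $Z$ is covered by at most $(1 + 16R\sqrt{d}/\varepsilon)^{n^2}$ closed $\norm{\cdot}_2$-balls of radius $\varepsilon$. Thus, for $\varepsilon < 1$, the space $\Gamma_R^{(n)}(\cO)$ is covered by at most $(c/\varepsilon)^{n^2}$ such balls of radius $2\varepsilon$, with $c$ independent of $\varepsilon$ and $n$. This is the estimate that makes $x$ a $1$-bounded tuple. Jung also asks that the tuple contain an element of finite free entropy. When $M$ is diffuse, this can be arranged at the outset by appending a semicircular element to $x$, which preserves \eqref{eq: Kazhdan}.
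\end{rem}

\end{document}
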